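# A slow row and the classification of geodesics in exponential last-passage percolation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Janjigian, Rassoul-Agha and Seppäläinen described the semi-infinite geodesics of planar exponential last-passage percolation in all directions at once. We give a short proof of their theorem. The only earlier result it uses is the existence and Burke property of the Busemann function in a fixed direction. The two hard facts, that the jumps of the Busemann process are isolated and that there is never a third geodesic, both follow from one observation: the Busemann function of every geodesic to the left of a given direction can be computed after a row of the lattice has been slowed down.

## 1. Introduction

### 1.1. The corner growth model

The corner growth model can be read as a growing interface, as a system of queues in series, or as last-passage percolation (LPP) on $\mathbb Z^2$. It has been a test case for the theory of random growth since Rost [Ros81] found its limit shape for exponential weights. For these weights the model also has explicit stationary versions, whose independence properties [BCS06] descend from Burke's theorem on the M/M/1 queue.

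### 1.2. Geodesics

The systematic study of infinite geodesics goes back to Newman [New95] and Licea and Newman [LN96]. For exponential LPP, Ferrari and Pimentel [FP05] showed that every semi-infinite geodesic has a direction, and that in a typical fixed direction geodesics are unique and coalesce. Janjigian, Rassoul-Agha and Seppäläinen [JRS23] then settled what happens in all directions simultaneously. In outline:

1. Outside a random countable dense set of directions, one geodesic leaves each site, and these geodesics coalesce.
2. In each exceptional direction exactly two geodesics leave each site. They form two coalescing families.
3. The exceptional directions are the jumps of the Busemann process, and also the directions of the competition interfaces.
4. A competition interface decides which of the two geodesics is the limit of a given sequence of finite geodesics.

Their proof has three substantial inputs. The first is coalescence in a fixed direction. The second is that the jumps of the Busemann process are isolated, which Fan and Seppäläinen [FS20] obtained from the joint law of that process in arbitrarily many directions. The third is Coupier's theorem [Cou11] that no three geodesics from one site share a direction. It rests on a modification argument and on results about the multi-type exclusion process [AAV11, CH12].

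The third input has since been revisited. Busani [Bus24] proved its analogue in the directed landscape by means of line ensembles. The simplest argument we know of is the recent one in [JRS26], which covers general weights. It selects a third geodesic from a countable family, detects it with a lattice Jacobian, and rules it out with a discrete Green's theorem and ergodic averaging. It does not address the jumps, so the classification still needs [FS20] and the deduction in [JRS23].

### 1.3. A slow row

We prove the classification without any of the three inputs. Directions are parametrized by $(0,1)$. Fix a direction $\beta$ and replace the weights on one row by the horizontal increments of the Busemann function $B^\beta$. These have rate $\beta<1$, so in queueing terms the row becomes a slow server. Replace the weights above this row by the dual weights of $B^\beta$. We show that on the slow row the new environment reproduces the Busemann function of *every* geodesic with direction below $\beta$, including any third geodesic that might exist.

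A geodesic with direction $\alpha$ slightly below $\beta$ leaves the slow row at a given site with probability only $\varepsilon=1-\alpha/\beta$. This bounds the number of jumps. A third geodesic with direction in $(\alpha,\beta)$ requires such an exit and, further to the left, a jump in the dual environment. The Burke property makes these two events independent, so the probability is $O(\varepsilon^2)$. Summing over $O(1/\varepsilon)$ intervals finishes the argument. Coalescence in all directions then follows from one inequality.

Several ingredients are borrowed. Lemma 4.1 is a form of the interchangeability of queues [Web79], also known as the isometry of the RSK map [NY04, DOV22]. It was applied to Busemann functions with deterministic directions in [FS20] and [BEMSS25], and our change of environment resembles the Busemann shear of [DV24]. Theorem 3.2(a) follows from [FS20] and Burke's theorem, but we reprove it. A union bound over narrow intervals of directions appears in [Bus24]. Comparing the Busemann function of a third geodesic with the two extreme ones is also the starting point of [JRS26]. The link between constant Busemann increments and coalescence is from [JRS23].

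What appears to be new is Lemma 4.2 for arbitrary geodesics and the resulting bound, Theorem 3.2(b). Unlike the argument of [JRS26], ours needs exponential weights.

### 1.4. Organization of the paper

Section 2 contains the definitions and the one result that we quote. Section 3 states the classification and the two estimates behind it. Section 4 proves the estimates, and Section 5 deduces the classification. Appendix A proves some standard facts.

### 1.5. Setting and notation

The weights $\{\omega_x:x\in\mathbb Z^2\}$ are i.i.d. $\mathrm{Exp}(1)$, where $\mathrm{Exp}(\lambda)$ is the exponential law with rate $\lambda$. We write $t^\pm=\max(\pm t,0)$. *Row* $j$ is $\mathbb Z\times\{j\}$, and the *level* of $x=(x_1,x_2)$ is $x_1+x_2$. The order $\le$ is coordinatewise, while $x\preceq y$ means $x_1\le y_1$ and $x_2\ge y_2$.

Up-right paths have steps $e_1,e_2$ and are indexed by level. Down-right paths have steps $e_1,-e_2$. For up-right paths, $\pi\preceq\pi'$ means that $\pi_n\preceq\pi'_n$ on all common levels. Convergence of paths means eventual agreement of each initial segment. We use *planarity* in this form: if $x\preceq y$ and a path from $x$ lies to the right of a path from $y$ on some level, then the two paths meet.

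A sequence $v_n$ with $|v_n|_1\to\infty$ *has direction* $\xi\in[0,1]$ if
$$\frac{v_n}{|v_n|_1}\longrightarrow\frac{(\xi^2,(1-\xi)^2)}{\xi^2+(1-\xi)^2}.$$
Thus $0$ is vertical and $1$ is horizontal. The letters $\alpha,\beta,\rho$ always denote **rational** numbers in $(0,1)$, so that almost sure statements hold for all of them at once.

## 2. Preliminaries on last-passage percolation

### 2.1. Passage times

For $x\le y$, the last-passage time $G(x,y)$ is the maximum of $\sum_{i=k}^{m-1}\omega_{\pi_i}$ over up-right paths from $\pi_k=x$ to $\pi_m=y$. The maximizer $\gamma^{x,y}$ is almost surely unique and is called a *geodesic*. A *semi-infinite geodesic* is an infinite up-right path whose finite segments are geodesics. By uniqueness, two geodesics from the same site never meet again after separating, so they are ordered by $\preceq$.

The *competition interface* $\varphi^x$ is the dual lattice path that separates the sites $v$ for which $\gamma^{x,v}$ starts with $e_2$, on its left, from those for which it starts with $e_1$.

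### 2.2. Busemann functions

A *recovering cocycle* is a function $B:\mathbb Z^2\times\mathbb Z^2\to\mathbb R$ such that $B(x,y)+B(y,z)=B(x,z)$ and $I_x\wedge J_x=\omega_x$, where
$$I_x=B(x,x+e_1),\qquad J_x=B(x,x+e_2).$$
Put $t_x=B(x+e_2,x+e_1)$. Then
$$t_x=I_x-J_x=I_{x+e_2}-J_{x+e_1},\qquad I_x=\omega_x+t_x^+,\qquad J_x=\omega_x+t_x^-. \tag{2.1}$$
Superscripts on $B$ carry over to $I$, $J$ and $t$.

Suppose that $B$ has *no ties*, meaning that $t_z\ne0$ for all $z$. The *$B$-geodesic* from $x$ is the path that steps $e_2$ from $z$ when $t_z>0$ and $e_1$ when $t_z<0$. Summing $\omega_z\le B(z,z+e_i)$ along paths gives, for $x\le y$,
$$G(x,y)\le B(x,y),\quad\text{with equality if and only if $y$ is on the $B$-geodesic from $x$.} \tag{2.2}$$
In particular, $B$-geodesics are semi-infinite geodesics.

The following theorem is our only input. It concerns one fixed direction, and its proof does not use coalescence.

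**Theorem 2.1** ([Sep20, Theorem 3.3]; see also [GRS17a]). *Fix $\alpha$. Almost surely the limits*
$$B^\alpha(x,y)=\lim_{n\to\infty}\,[G(x,v_n)-G(y,v_n)],\qquad x,y\in\mathbb Z^2,$$
*exist and agree for all sequences $v_n$ with direction $\alpha$. For any bi-infinite down-right path, the following variables are mutually independent:*

- *the increments $I^\alpha\sim\mathrm{Exp}(\alpha)$ on its horizontal edges;*
- *the increments $J^\alpha\sim\mathrm{Exp}(1-\alpha)$ on its vertical edges;*
- *the dual weights $I^\alpha_{z-e_1}\wedge J^\alpha_{z-e_2}\sim\mathrm{Exp}(1)$, for $z$ strictly northeast of the path.*

The limit $B^\alpha$ is a recovering cocycle, and its values on rows $\ge j$ depend only on the weights on those rows. Since $I^\alpha_{x+e_2}$ and $J^\alpha_{x+e_1}$ are independent, $B^\alpha$ has no ties and
$$\mathbb P(t^\alpha_x>0)=1-\alpha. \tag{2.3}$$
Let $\gamma^{x,\alpha}$ be the $B^\alpha$-geodesic from $x$. The next lemma is standard. A proof is in Appendix A.

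**Lemma 2.2.** *The following hold almost surely.*

(a) *Each $\gamma^{x,\alpha}$ has direction $\alpha$.*

(b) *If $x\preceq y$ and $v_n$ has direction in $(\alpha,\beta)$, then for large $n$*
$$B^\beta(x,y)\le G(x,v_n)-G(y,v_n)\le B^\alpha(x,y).$$

(c) *For each $x$, $t_x^\alpha$ is positive for $\alpha$ near $0$ and negative for $\alpha$ near $1$. Every semi-infinite geodesic has a direction. Those with direction $0$ or $1$ are the rays $x+\mathbb Z_+e_i$.*

(d) *For each semi-infinite geodesic $\pi$ with direction in $(0,1)$, the limits $B^\pi(x,y)=\lim_n[G(x,\pi_n)-G(y,\pi_n)]$ exist and are finite.*

The function $B^\pi$ is additive, and $B^\pi(x,y)\ge G(x,y)$ for $x\le y$, with equality if $x,y\in\pi$. For $\pi=\gamma^{0,\alpha}$ it equals $B^\alpha$. By part (b),
$$I^\beta_x\le I^\pi_x\le I^\alpha_x\quad\text{if $\pi$ has direction in }(\alpha,\beta). \tag{2.4}$$

### 2.3. The Busemann process

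By Lemma 2.2(b), $\alpha\mapsto B^\alpha(x,y)$ is nonincreasing when $x\preceq y$. Any two neighboring sites are comparable under $\preceq$. Hence for each $\xi\in(0,1)$ there are recovering cocycles
$$B^{\xi-}=\lim_{\alpha\nearrow\xi}B^\alpha,\qquad B^{\xi+}=\lim_{\beta\searrow\xi}B^\beta .$$
This is the *Busemann process* of [JRS23]. Lemma 5.1 shows that these cocycles have no ties. Their geodesics are denoted by $\gamma^{x,\xi\pm}$.

Let $\mathcal V$ be the union, over $x,y$, of the supports in $(0,1)$ of the Lebesgue–Stieltjes measures of the functions $\xi\mapsto B^{\xi+}(x,y)$. Let $\xi_*(x)\in(0,1)$ be the point where the nonincreasing function $\alpha\mapsto t^\alpha_x$ changes sign.

## 3. The classification of geodesics

The first theorem is [JRS23, Theorem 3.11], including the conclusions of Theorem 3.10 there.

**Theorem 3.1.** *The following hold with probability one, simultaneously for all $x,y\in\mathbb Z^2$ and $\xi\in(0,1)$.*

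(a) *The path $\gamma^{x,\xi\pm}$ has direction $\xi$. Every semi-infinite geodesic from $x$ is one of the two rays $x+\mathbb Z_+e_i$ or one of the paths $\gamma^{x,\zeta\pm}$, $\zeta\in(0,1)$.*

(b) *The function $\zeta\mapsto B^{\zeta+}(x,y)$ is a step function with finitely many jumps in each compact subinterval of $(0,1)$. Moreover,*
$$\mathcal V=\{\zeta:B^{\zeta-}\ne B^{\zeta+}\}=\{\xi_*(z):z\in\mathbb Z^2\}.$$
*This set is countably infinite and dense, and $\varphi^x$ has direction $\xi_*(x)$.*

(c) *If $\xi\notin\mathcal V$, then $\gamma^{x,\xi-}=\gamma^{x,\xi+}$ is the only geodesic from $x$ with direction $\xi$. The geodesics from $x$ and $y$ with this direction coalesce.*

(d) *If $\xi\in\mathcal V$, there are exactly two geodesics from $x$ with direction $\xi$, namely $\gamma^{x,\xi-}$ and $\gamma^{x,\xi+}$. They separate at a site $s=s^\xi(x)$. For each sign, $\gamma^{x,\xi\pm}$ coalesces with $\gamma^{y,\xi\pm}$. In particular, among any three geodesics with direction $\xi$, two coalesce.*

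(e) *Let $v_n$ lie on level $n$ and have direction $\xi$. If $\xi\notin\mathcal V$, then $\gamma^{x,v_n}$ converges to the geodesic in (c). If $\xi\in\mathcal V$, then $\gamma^{x,v_n}\to\gamma^{x,\xi-}$ if and only if $v_n$ is eventually to the left of $\varphi^{s}$, and $\gamma^{x,v_n}\to\gamma^{x,\xi+}$ if and only if $v_n$ is eventually to the right of $\varphi^{s}$.*

The theorem follows from two estimates on a single row. For $k\in\mathbb Z$, abbreviate $I_k=I_{(k,0)}$.

**Theorem 3.2.** *Let $\alpha<\beta$ and $\varepsilon=1-\alpha/\beta$.*

(a) *The event $E_k=\{I^\alpha_k>I^\beta_k\}$ has probability $\varepsilon$ and is independent of $(I^\alpha_l)_{l>k}$.*

(b) *Let $p<q$ be integers. Outside an event of probability at most $(q-p)\varepsilon^2$, no semi-infinite geodesic $\pi$ with direction in $(\alpha,\beta)$ satisfies*
$$I^\pi_p<I^\alpha_p\quad\text{and}\quad I^\pi_q>I^\beta_q. \tag{3.1}$$

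## 4. The slow row: proofs

### 4.1. Moving the slow row

Fix $\beta$ and define
$$\widetilde\omega_x=I^\beta_x\wedge J^\beta_{x+e_1-e_2},\qquad Y_k=I^\beta_k .$$
Apply Theorem 2.1 to horizontal lines. It shows that $\widetilde\omega$ is an i.i.d. $\mathrm{Exp}(1)$ field, that $Y$ is an i.i.d. $\mathrm{Exp}(\beta)$ sequence, and that $Y$ is independent of the restriction of $\widetilde\omega$ to rows $\ge1$. A tilde marks objects built from $\widetilde\omega$ in place of $\omega$.

Let $\omega^{[j]}$ be the environment that equals $\omega$ below row $j$, $I^\beta$ on row $j$, and $\widetilde\omega$ above row $j$. Let $G^{[j]}$ be its last-passage time. The first lemma says that the height of the slow row does not matter.

**Lemma 4.1.** *For $x$ on row $0$ and $v\ge x$ on row $n\ge1$,*
$$G^{[n]}(x,v)+I^\beta_v=G^{[0]}(x,v)+\widetilde\omega_v .$$

*Proof.* In this proof the weight of a path includes both endpoints, and we drop the superscript $\beta$. The environments $\omega^{[j+1]}$ and $\omega^{[j]}$ differ only on rows $j$ and $j+1$. It therefore suffices to show that, for $k\le l$, they give the same maximal weight from $(k,j)$ to $(l,j+1)$.

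For $z=(i,j)$ write $\tau_i=t_z$. By (2.1),
$$\omega_z=I_z-\tau_i^+=J_z-\tau_i^-,\qquad \widetilde\omega_{z+e_2}=I_{z+e_2}-\tau_i^+=J_{z+e_1}-\tau_i^- .$$
Put $b=B((k,j),(l+1,j+1))$. By additivity, the path that steps up in column $m\in[k,l]$ has weight
$$b-\tau_m^--\sum_{k\le i<m}\tau_i^+\ \text{ in }\omega^{[j+1]},\qquad b-\tau_m^--\sum_{m<i\le l}\tau_i^+\ \text{ in }\omega^{[j]}.$$
If some $\tau_m\ge0$, both maxima equal $b$: use the first such $m$ on the left and the last on the right. Otherwise the sums vanish and the two expressions coincide. ∎

**Lemma 4.2.** *Let $\pi$ be any semi-infinite geodesic of $\omega$ with direction in $(0,\beta)$. For large $n$, let $v_n$ be its first site on row $n$. Then for $x,y$ on row $0$,*
$$B^\pi(x,y)=\lim_{n\to\infty}\,[G^{[0]}(x,v_n)-G^{[0]}(y,v_n)].$$

*Proof.* Take $n$ large. We claim that
$$G(x,v_n)\le G^{[n]}(x,v_n)\le B^\pi(x,v_n).$$
The first inequality holds because $I^\beta\ge\omega$. For the second, consider a step $(z,z+e_i)$ of a path from $x$ to $v_n$. Below row $n$ it collects $\omega_z\le B^\pi(z,z+e_i)$. On row $n$ it is horizontal and collects $I^\beta_z\le I^\pi_z$, by (2.4).

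Let $o$ be the initial site of $\pi$, and subtract $G(o,v_n)=B^\pi(o,v_n)$ throughout. The right side becomes $B^\pi(x,o)$, and the left side converges to it. Thus $G^{[n]}(x,v_n)-G(o,v_n)\to B^\pi(x,o)$. Subtract the same limit for $y$ and apply Lemma 4.1. ∎

### 4.2. The two estimates

For $\pi$ and $v_n$ as in Lemma 4.2, put
$$u_n(k)=G^{[0]}((k,0),v_n),\qquad w_n(k)=\widetilde G((k,1),v_n).$$
For fixed $k$ and large $n$, decomposing by the first step gives the first relation below. The second is Lemma 4.2.
$$u_n(k)=Y_k+\max\{u_n(k+1),\,w_n(k)\},\qquad u_n(k)-u_n(k+1)\to I^\pi_k. \tag{4.1}$$
Let $X_k=\widetilde I^\alpha_{(k,1)}$. The sequence $X$ is i.i.d. $\mathrm{Exp}(\alpha)$ and independent of $Y$.

*Proof of Theorem 3.2(a).* Define the queueing map
$$D_k(X,Y)=Y_k+\inf_{l>k}\Big(\sum_{i=k}^{l-1}(X_i-Y_{i+1})\Big)^+ .$$

**Step 1. The law of $(D,Y)$.** Let $\rho=\alpha/\beta$. For $l>k$, (2.2) gives
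$$B^\rho((k+1,0),(l,1))\ge\omega_{(k+1,0)}+\dots+\omega_{(l,0)},$$
with equality for the column $l$ in which $\gamma^{(k+1,0),\rho}$ leaves row $0$. Hence
$$t^\rho_{(k,0)}=\min_{l>k}\sum_{i=k}^{l-1}\big(I^\rho_{(i,1)}-\omega_{(i+1,0)}\big).$$
By (2.1), this says that $I^\rho_k=D_k(I^\rho_{(\cdot,1)},\omega_{(\cdot,0)})$. The two arguments are independent i.i.d. exponential sequences with rates $\rho$ and $1$. Divided by $\beta$, they have the law of $(X,Y)$. Therefore
$$\big(D_k(X,Y),\,Y_k\big)_{k\in\mathbb Z}\overset{d}{=}\beta^{-1}\big(I^\rho_k,\,\omega_{(k,0)}\big)_{k\in\mathbb Z}. \tag{4.2}$$

**Step 2. Identification of $I^\alpha$.** Take $\pi=\gamma^{0,\alpha}$. Then $w_n(i)-w_n(i+1)\to X_i$, by Theorem 2.1 for $\widetilde\omega$. For $l>k$ we have $u_n(k+1)\ge Y_{k+1}+\dots+Y_l+w_n(l)$, so (4.1) gives
$$u_n(k)-u_n(k+1)\le Y_k+\big(w_n(k)-w_n(l)-Y_{k+1}-\dots-Y_l\big)^+ .$$
Letting $n\to\infty$ and minimizing over $l$ yields $I^\alpha_k\le D_k(X,Y)$. Both sides have mean $1/\alpha$, by (4.2). Thus almost surely
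$$I^\alpha_k=D_k(X,Y). \tag{4.3}$$

**Step 3. Independence.** Under (4.2) and (4.3), $E_k$ corresponds to the event
$$\{I^\rho_k>\omega_{(k,0)}\}=\{I^\rho_{(k,1)}>J^\rho_{(k+1,0)}\}.$$
By (2.3), its probability is $1-\rho=\varepsilon$. It is independent of $(I^\rho_l)_{l>k}$, by Theorem 2.1 for the path that follows row $1$ to column $k+1$, steps down, and continues along row $0$. ∎

*Proof of Theorem 3.2(b).* Let $\widetilde E_k=\{\widetilde I^\alpha_{(k,1)}>\widetilde I^\beta_{(k,1)}\}$. By part (a) for $\widetilde\omega$, this event has probability $\varepsilon$ and is independent of $(X_l)_{l>k}$. The pair $(\widetilde E_k,X)$ is independent of $Y$. By (4.3), $E_q$ is determined by $Y$ and $(X_l)_{l\ge q}$. Hence $\mathbb P(\widetilde E_k\cap E_q)=\varepsilon^2$ for $k<q$. It remains to show that (3.1) implies
$$E_q\cap(\widetilde E_p\cup\dots\cup\widetilde E_{q-1}).$$

Let $\pi$ have direction in $(\alpha,\beta)$ and satisfy $I^\pi_q>Y_q$. Then $E_q$ occurs, by (2.4). Assume that none of $\widetilde E_p,\dots,\widetilde E_{q-1}$ occurs. We show that $I^\pi_p=I^\alpha_p$.

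By Lemma 2.2(b) for $\widetilde\omega$, we have $w_n(k)-w_n(k+1)\to X_k$ for $p\le k<q$. Since $I^\pi_q>Y_q$, (4.1) forces $u_n(q)=Y_q+w_n(q)$ for large $n$. Iterating (4.1) to the left of $q$, we get for $p\le k\le q$
$$u_n(k)-w_n(q)=\max_{k\le l\le q}\Big\{\sum_{i=k}^lY_i+w_n(l)-w_n(q)\Big\}\longrightarrow\max_{k\le l\le q}\Big\{\sum_{i=k}^lY_i+\sum_{i=l}^{q-1}X_i\Big\}.$$
The limit does not involve $\pi$. The same computation applies to $\gamma^{0,\alpha}$, because $I^\alpha_q>Y_q$ and the increments of its $w_n$ also converge to $X$. Taking the difference between $k=p$ and $k=p+1$ gives $I^\pi_p=I^\alpha_p$. ∎

## 5. Geometry of geodesics: proofs

All statements in this section hold on one event of probability one, for all $\xi\in(0,1)$.

### 5.1. Jumps and coalescence

**Lemma 5.1.** *The first sentence of Theorem 3.1(b) holds, and $\mathcal V=\{\xi:B^{\xi-}\ne B^{\xi+}\}$. The cocycles $B^{\xi\pm}$ have no ties. The paths $\gamma^{x,\xi-}$ and $\gamma^{x,\xi+}$ are the leftmost and rightmost geodesics from $x$ with direction $\xi$.*

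*Proof.* Take a rational partition $\alpha_0<\dots<\alpha_m$ of $[\alpha,\beta]$. By Theorem 3.2(a), the expected number of $i$ with $I_0^{\alpha_i}\ne I_0^{\alpha_{i+1}}$ is
$$\sum_i(1-\alpha_i/\alpha_{i+1})\le\log(\beta/\alpha).$$
Refine the partition so as to exhaust the rationals. By monotone convergence, the monotone function $\rho\mapsto I^\rho_0$ takes finitely many values on $[\alpha,\beta]$. Translation and reflection in the diagonal give the same for every edge. Additivity then gives the step function property and the formula for $\mathcal V$. In particular, for all $x,y$,
$$B^\alpha(x,y)=B^{\xi-}(x,y)\ \text{ and }\ B^\beta(x,y)=B^{\xi+}(x,y)\quad\text{when $\alpha<\xi<\beta$ are close enough to $\xi$.} \tag{5.1}$$

So $B^{\xi\pm}$ have no ties, $\gamma^{x,\alpha}\to\gamma^{x,\xi-}$ as $\alpha\nearrow\xi$, and $\gamma^{x,\beta}\to\gamma^{x,\xi+}$ as $\beta\searrow\xi$. Geodesics from $x$ are ordered. By Lemma 2.2(a), such a geodesic therefore has direction $\xi$ exactly when it lies between $\gamma^{x,\alpha}$ and $\gamma^{x,\beta}$ for all $\alpha<\xi<\beta$. The last claim follows. ∎

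**Lemma 5.2.** *For each sign and all $x,y$, the paths $\gamma^{x,\xi\pm}$ and $\gamma^{y,\xi\pm}$ coalesce.*

*Proof.* By reflection, consider only the sign $+$. Two geodesics of the same cocycle stay together once they meet, and coalescence is transitive. So we may assume that $x\preceq y$ are neighbors.

By (5.1), choose $\beta>\xi$ with $B^\beta(x,y)=B^{\xi+}(x,y)$. By their directions and planarity, $\gamma^{x,\beta}$ and $\gamma^{y,\xi+}$ meet at some site $z$. By (2.2),
$$B^{\xi+}(x,z)=B^\beta(x,y)+G(y,z)\le B^\beta(x,z)=G(x,z).$$
By (2.2) again, $z$ lies on $\gamma^{x,\xi+}$. ∎

**Lemma 5.3.** *The following are equivalent:*

(i) $\xi\in\mathcal V$;

(ii) $\gamma^{x,\xi-}\ne\gamma^{x,\xi+}$ *for every $x$;*

(iii) $\xi=\xi_*(z)$ *for some $z$.*

*Proof.* By (5.1), $\xi=\xi_*(z)$ exactly when $t_z^{\xi-}>0>t_z^{\xi+}$, that is, when $\gamma^{z,\xi-}$ and $\gamma^{z,\xi+}$ separate at $z$. This gives (ii)⇒(iii)⇒(i).

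Suppose (ii) fails at $x$. For any $y,y'$, Lemma 5.2 shows that the four paths $\gamma^{y,\xi\pm}$ and $\gamma^{y',\xi\pm}$ pass through a common site $z$. Then $B^{\xi\pm}(y,y')=G(y,z)-G(y',z)$ for both signs, so (i) fails. ∎

### 5.2. No third geodesic

**Lemma 5.4.** *Every geodesic from $x$ with direction $\xi$ is $\gamma^{x,\xi-}$ or $\gamma^{x,\xi+}$.*

*Proof.* We first show that almost surely no geodesic $\pi$, with any direction $\xi\in(0,1)$, satisfies
$$I^\pi_{(p,j)}<I^{\xi-}_{(p,j)}\quad\text{and}\quad I^\pi_{(q,j)}>I^{\xi+}_{(q,j)}\qquad\text{for some $j$ and $p<q$.} \tag{5.2}$$
By countability and translation invariance, fix $p<q$ and $j=0$. For all large $m$, the direction $\xi$ lies in an interval $(\alpha,\beta)=(\frac{i-1}m,\frac{i+1}m)$ with $\sqrt m\le i\le m-2$. For this interval (5.2) implies (3.1), and $\varepsilon=2/(i+1)$. By Theorem 3.2(b), the union of these events over $i$ is contained in an event of probability at most
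$$(q-p)\sum_{i\ge\sqrt m}\frac4{(i+1)^2}.$$
This tends to $0$ as $m\to\infty$, so Fatou's lemma rules out (5.2).

Now suppose that $\pi$ starts at $x$, has direction $\xi$, and differs from both $\gamma^{x,\xi\pm}$. Then $\gamma^{x,\xi-}\preceq\pi\preceq\gamma^{x,\xi+}$, and the three paths are eventually disjoint. On a high enough row, choose sites $a\in\gamma^{x,\xi-}$, $b\in\pi$ and $c\in\gamma^{x,\xi+}$. They lie in this order from left to right. Since $b$ is on neither $\gamma^{x,\xi-}$ nor $\gamma^{x,\xi+}$, (2.2) gives
$$B^{\xi-}(a,b)>G(x,b)-G(x,a)\ge B^\pi(a,b),$$
$$B^{\xi+}(b,c)<G(x,c)-G(x,b)\le B^\pi(b,c).$$
So the first inequality in (5.2) holds on some edge between $a$ and $b$, and the second holds on some edge between $b$ and $c$. This is a contradiction. ∎

### 5.3. Proof of Theorem 3.1

*Parts (a), (c) and (d)* follow from Lemma 2.2(c) and Lemmas 5.1–5.4.

*Part (b).* Lemmas 5.1 and 5.3 give the step function property and both descriptions of $\mathcal V$. In particular, $\mathcal V$ is countable. For $\alpha<\beta$, the paths $\gamma^{0,\alpha}$ and $\gamma^{0,\beta}$ separate at some site $z$, and then $\xi_*(z)\in[\alpha,\beta]$. So $\mathcal V$ is dense. For $\xi=\xi_*(x)$, the interface $\varphi^x$ runs between $\gamma^{x,\xi-}$ and $\gamma^{x,\xi+}$, and hence has direction $\xi$.

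*Part (e).* Let $\alpha<\xi<\beta$. For large $n$ the site $v_n$ lies between $\gamma^{x,\alpha}$ and $\gamma^{x,\beta}$, and hence so does the whole path $\gamma^{x,v_n}$. Every subsequence of these paths has a convergent subsequence. Its limit is a geodesic with direction $\xi$, so it is one of $\gamma^{x,\xi\pm}$ by Lemma 5.4. This settles the case $\xi\notin\mathcal V$.

If $\xi\in\mathcal V$, both possible limits contain $s$. So for large $n$, $\gamma^{x,v_n}$ passes through $s$ and continues along $\gamma^{s,v_n}$. The limit of a convergent subsequence is $\gamma^{x,\xi-}$ or $\gamma^{x,\xi+}$ according as the step out of $s$ is eventually $e_2$ or $e_1$. By the definition of $\varphi^s$, this step is $e_2$ exactly when $v_n$ is to the left of $\varphi^s$. ∎

### 5.4. General weights

Theorem 3.10 of [JRS23] is a conditional statement about continuous i.i.d. weights with more than two moments. It assumes that the shape function is differentiable at the endpoints of its linear segments, and that the Busemann process has isolated jumps, so that (5.1) holds. Lemmas 5.2 and 5.3 prove this statement as well.

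Let $\mathcal U_\xi$ be the maximal, possibly degenerate, linear segment that contains $\xi$. Under the first assumption distinct segments are disjoint, and [GRS17a, GRS17b, JR20] provide the following.

- The cocycles $B^{\xi\pm}$ and directions $\xi_*(x)$ of Section 2.3 exist, with the rationals replaced by a countable dense set of directions at which there are no ties.
- On a nondegenerate segment $\mathcal U_\xi$, all the cocycles $B^{\zeta\pm}$ coincide.
- The paths $\gamma^{x,\xi\pm}$ are the extreme geodesics from $x$ directed into $\mathcal U_\xi$.

As before, (5.1) excludes ties and identifies $\mathcal V$ with the set of jumps. In the proof of Lemma 5.2, first move $\xi$ to the right endpoint of $\mathcal U_\xi$, which does not change $B^{\xi+}$. The rest of that proof and the proof of Lemma 5.3 are unchanged.

We obtain the two descriptions of $\mathcal V$. For $\xi\notin\mathcal V$, we obtain uniqueness and coalescence of the geodesics directed into $\mathcal U_\xi$. For $\xi\in\mathcal V$, we have $\mathcal U_\xi=\{\xi\}$, and we obtain two distinct coalescing families. These are the conclusions of that theorem.

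## Appendix A. Standard facts about geodesics

*Proof of Lemma 2.2.*

*Part (a).* For $z\in\mathbb Z_+^2$, $B^\beta(x,x+z)$ is a sum of $z_1$ i.i.d. $\mathrm{Exp}(\beta)$ variables plus a sum of $z_2$ i.i.d. $\mathrm{Exp}(1-\beta)$ variables. Chernoff's bound and the Borel–Cantelli lemma give
$$B^\beta(x,x+z)=\frac{z_1}\beta+\frac{z_2}{1-\beta}+o(|z|_1).$$
Let $\gamma=\gamma^{x,\alpha}$. By (2.2), $B^\alpha(x,\gamma_n)=G(x,\gamma_n)\le B^\beta(x,\gamma_n)$ for every $\beta$. So if $(r_1,r_2)$ is a limit point of $\gamma_n/n$, then $\alpha$ minimizes $\beta\mapsto r_1/\beta+r_2/(1-\beta)$. This forces $r_1/\alpha^2=r_2/(1-\alpha)^2$, so $\gamma$ has direction $\alpha$.

*Part (b).* For large $n$, $v_n$ is to the right of $\gamma^{y,\alpha}$. By planarity, $\gamma^{x,v_n}$ meets $\gamma^{y,\alpha}$ at some site $z$. Hence
$$G(x,v_n)-G(y,v_n)\le G(x,z)-G(y,z)\le B^\alpha(x,z)-B^\alpha(y,z)=B^\alpha(x,y).$$
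The lower bound follows in the same way from the meeting of $\gamma^{y,v_n}$ and $\gamma^{x,\beta}$.

*Part (c).* The function $\alpha\mapsto t^\alpha_x$ is nonincreasing by part (b), so (2.3) gives the first claim. It follows that $\gamma^{x,\alpha}$ converges to the vertical ray as $\alpha\to0$ and to the horizontal ray as $\alpha\to1$.

A semi-infinite geodesic $\pi$ from $x$ is comparable with every $\gamma^{x,\alpha}$. By part (a), it has direction $\sup\{\alpha:\gamma^{x,\alpha}\preceq\pi\}$, where $\sup\varnothing=0$. If this direction is $0$ or $1$, then $\pi$ is squeezed onto the corresponding ray.

*Part (d).* Let $o$ be the initial site of $\pi$. For large $n$, the difference $G(x,\pi_n)-G(o,\pi_n)$ is nondecreasing in $n$, because $G(x,\pi_{n+1})\ge G(x,\pi_n)+\omega_{\pi_n}$. It is bounded, by part (b) applied along a nearest-neighbor path from $x$ to $o$. Hence it converges, and so does the same difference for $y$. ∎
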